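\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Chiral Maps and Hypermaps]{The proportion of chiral regular maps and hypermaps with a given automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that almost all orientably regular maps on a large finite simple group $S$ are chiral, unless $S$ is $PSL(2,q)$, $PSL(3,q)$ or $PSU(3,q)$. The proportion of reflexible maps is $O(|S|^{-1/15})$. Convergence to $0$ was known for alternating groups, by a theorem of Chen and Tang. For hypermaps we treat any finite group $G$ with a nonabelian chief factor $N$ such that $N \rtimes G$ is $2$-generated. The proportion of reflexible hypermaps is then $O(|N|^{-1/8})$, unless $G$ induces $PSL(2,q)$ or $PGL(2,q)$ on $N$. Both exponents are best possible. We also prove that almost all maps and hypermaps of any fixed hyperbolic type on a large alternating group are chiral. The proofs use twisted Frobenius-Schur indicators, spherical subgroups, and the action of automorphisms of relatively free groups on chief factors.
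\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $G$ be a finite group. An orientably regular hypermap on $G$ (that is, with orientation preserving automorphism group $G$) is an $\Aut(G)$-orbit of generating pairs $(x,y)$ of $G$. It is a map if $y$ has order $2$, and its type is the triple of orders of $x$, $y$ and $xy$. Its mirror image is the orbit of $(x^{-1},y^{-1})$. The hypermap, or the pair, is called {\it reflexible} if some automorphism of $G$ inverts both $x$ and $y$, and {\it chiral} otherwise. Let $\rho(G)$ denote the proportion of reflexible hypermaps among the hypermaps on $G$, and let $\rho_2(G)$ denote the same proportion for maps. As $\Aut(G)$ acts freely on generating pairs, both can be computed by counting pairs.

Which simple groups carry at least one chiral map or hypermap is well understood. Singerman \cite{Si} observed that every generating pair of $PSL(2,q)$ is reflexible. Breda d'Azevedo, Jones, Nedela and \v{S}koviera \cite{BJNS} found chiral hypermaps on several families, among them $PSL(n,q)$ with $n \geq 3$ and $q$ large, where they fix a suitable $x$ and count the choices of $y$. Leemans and Liebeck \cite{LL} proved that every nonabelian finite simple group other than $A_7$, $PSL(2,q)$, $PSL(3,q)$ and $PSU(3,q)$ carries a chiral map. These exceptions carry none (see \cite{J}, Corollary 1.4). Lucchini and Spiga \cite{LuS} showed that for hypermaps the only exceptions are the groups $PSL(2,q)$.

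Less is known about how common chirality is. Chen and Tang \cite{CT} recently proved that $\rho$ and $\rho_2$ tend to $0$ for alternating and symmetric groups. We settle the problem for all finite simple groups. Theorem \ref{maps} states that
\[ \rho_2(S) = O(|S|^{-1/15}) \]
for every nonabelian finite simple group $S$ other than $PSL(2,q)$, $PSL(3,q)$ and $PSU(3,q)$. Thus on a large simple group either no map is chiral or almost every map is.

For hypermaps one can go far beyond simple groups. Let $N$ be a nonabelian chief factor of an arbitrary finite group $G$, and suppose that $G/C_G(N)$ is not $PSL(2,q)$ or $PGL(2,q)$. Theorem \ref{general} states that
\[ \rho(G) = O(|N|^{-1/8}), \]
provided that the semidirect product $N \rtimes G$ is $2$-generated. This proviso cannot be dropped, but it is mild: for $2$-generated $G$ it holds as soon as $|N|$ exceeds a constant multiple of $\log |G|$. The implied constants in both theorems are absolute, and neither exponent can be improved.

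One can also prescribe the type. Conder, Huc\'{\i}kov\'a, Nedela and \v{S}ir\'a\v{n} \cite{CHNS} constructed chiral maps of every hyperbolic type, and Reade \cite{R} showed that the group can be taken to be alternating. Theorem \ref{type} shows that for each hyperbolic type almost all maps or hypermaps of that type on $A_n$ are chiral. We do not treat a fixed type in groups of Lie type, or maps on groups which are not simple.

Our basic tool is that the number of solutions of $g\alpha(g)=1$, for an automorphism $\alpha$ of order $2$, is a signed sum of character degrees \cite{KM}. Together with known results on class numbers and random generation, which depend on the classification of finite simple groups, this handles hypermaps on groups with a unique minimal normal subgroup. To reach a general group we show that a random generating pair determines a uniformly random subset, of given size, of a large set, and that reflexibility forces a symmetry of this subset. For maps one must also count commuting pairs of involutions. In bounded rank we do this in all characteristics at once, using the fact that centralizers of involutions are spherical.

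The paper is arranged as follows. Section \ref{inverted} contains the character theoretic bound and the facts about simple groups which are used later. Section \ref{monolithic} treats groups with a unique minimal normal subgroup, and Section \ref{arbitrary} treats general finite groups. Section \ref{mapsection} proves the theorem on maps, and Section \ref{typesection} considers a fixed type. Section \ref{examples} gives examples showing that the exponents are sharp and that the hypotheses are needed.

\section{Elements Inverted by an Automorphism} \label{inverted}

We first fix notation. For a finite group $X$, let $k(X)$ be the number of conjugacy classes, $i(X)$ the number of involutions, and $T(X)$ the sum of the degrees of the complex irreducible characters. The Cauchy-Schwarz inequality gives
\[ T(X) \leq (k(X)|X|)^{1/2}. \]
We write $u \ll v$ or $v \gg u$ for $u=O(v)$. Implied constants are absolute unless we say otherwise.

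For the trivial automorphism, the next lemma is the classical bound on the number of involutions.

\begin{lemma} \label{FS} (\cite{KM}) An automorphism $\alpha$ of a finite group $X$ with $\alpha^2=1$ inverts at most $T(X)$ elements. Consequently, if $X$ is normal in $Y$, each coset of $X$ in $Y$ contains at most $T(X)$ solutions of $z^2=1$.
\end{lemma}

\begin{proof} Kawanaka and Matsuyama prove that for each irreducible character $\chi$, the number $\nu_\alpha(\chi)=\frac{1}{|X|}\sum_g \chi(g\alpha(g))$ is $0$, $1$ or $-1$. By orthogonality, the number of $g$ with $g\alpha(g)=1$ is $\sum_\chi \nu_\alpha(\chi)\chi(1) \leq T(X)$. For the second statement, if $z^2=1$ and $g \in X$, then $(gz)^2=1$ exactly when $z$ inverts $g$.
\end{proof}

\begin{lemma} \label{triple} Let $X$ be a finite group with trivial center, viewed as a subgroup of $\Aut(X)$. A reflexible generating pair $(x,y)$ of $X$ is inverted by a unique $b \in \Aut(X)$. Moreover $x=ab$ and $y=bc$, where $a,c \in \Aut(X)$ and $a^2=b^2=c^2=1$.
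\end{lemma}

\begin{proof} An automorphism is determined by its effect on $x$ and $y$. Hence $b$ is unique and $b^2=1$. Take $a=xb$ and $c=by$.
\end{proof}

Throughout, $S$ is a nonabelian finite simple group. If $S$ is of Lie type we write $S=(\bG^F)'$, where $\bG$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Let $r$, $d$ and $h$ be the rank, dimension and Coxeter number of $\bG$, so that $d=r(h+1)$ and $h>r$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. (For Suzuki and Ree groups the field has size $q^2$.) Then $q^d/r \ll |S| \ll q^d$. Note that $h=2$ only for $PSL(2,q)$, and $h=3$ only for $PSL(3,q)$ and $PSU(3,q)$.

\begin{lemma} \label{classes}
\begin{enumerate}
\item (\cite{FG}, Theorem 1.1) Both $k(\bG^F)$ and $k(S)$ are at most $27.2q^r$.
\item (\cite{GR}) Every $S$ satisfies $k(S) \leq |S|^{1/2}$.
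\end{enumerate}
\end{lemma}

The first part gives $k(S) \ll |S|^{1/(h+1)}$ for groups of Lie type. Since $k(A_n) \leq 2^n$, we have $k(S) \ll |S|^{1/3}$ for all $S$.

Let $e(S)$ be the number of solutions of $z^2=1$ in $\Out(S)$. For $S$ of Lie type, $\Out(S)$ has a normal subgroup of order at most $r+1$ whose quotient is the direct product of a cyclic group and a subgroup of $S_3$ (\cite{GLS}, Section 2.5). Thus $e(S) \leq 8(r+1)$. We shall also use the standard estimate $|\Out(S)| \ll \log|S|$, which holds for all $S$.

\section{Groups with a Unique Minimal Normal Subgroup} \label{monolithic}

In this section $L$ is a $2$-generated finite group with a unique minimal normal subgroup $N$, and $N=S^n$ is nonabelian. Put $H=L/N$ and $A=\Aut(N)=\Aut(S) \wr S_n$. Since $C_L(N)=1$, we have $N \leq L \leq \Aut(L) \leq A$, and $L$ permutes the $n$ simple factors transitively.

Three lemmas are needed.

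\begin{lemma} \label{gaschutz} (Gasch\"utz \cite{Gas}) Let $X \rightarrow Y$ be a surjection of $2$-generated finite groups. Every generating pair of $Y$ lifts to the same positive number of generating pairs of $X$.
\end{lemma}

\begin{lemma} \label{half} (\cite{DL}) At least half of the $|N|^2$ lifts to $L$ of a generating pair of $H$ generate $L$.
\end{lemma}

\begin{lemma} \label{cent} The centralizer of $H$ in $A/N=\Out(S) \wr S_n$ has order at most $n|\Out(S)| \ll \log|N|$.
\end{lemma}

\begin{proof} Its image in $S_n$ centralizes a transitive group, so has order at most $n$. By transitivity, an element of $\Out(S)^n$ which centralizes $H$ is determined by its first coordinate.
\end{proof}

\begin{theorem} \label{mono} If $L$ is not $PSL(2,q)$ or $PGL(2,q)$, then $\rho(L) \ll |N|^{-1/8}$. If $L$ is almost simple with socle $S$ of Lie type, then
\[ \rho(L) \ll r\,|S|^{-\frac{h-2}{2h+2}}. \]
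\end{theorem}

\begin{proof} Use bars for images in $A/N$. Fix a generating pair $(\bar{x},\bar{y})$ of $H$. We bound the number of its reflexible lifts by counting the triples $(a,b,c)$ of Lemma \ref{triple}. The element $\bar{b}$ inverts $\bar{x}$ and $\bar{y}$, so it lies in a fixed coset of the centralizer of $H$. Thus the number $e$ of possibilities for $\bar{b}$ satisfies $e \ll \log|N|$. If $n=1$ then also $e \leq e(S)$. The choice of $\bar{b}$ determines $\bar{a}$ and $\bar{c}$.

Suppose that $z \in A$ satisfies $z^2=1$ and normalizes exactly $f_z$ of the simple factors. Consider an element of $N$ inverted by $z$. On two factors interchanged by $z$, one coordinate determines the other. On a factor normalized by $z$, Lemma \ref{FS} leaves at most $T(S)$ choices. So the number of elements of $Nz$ with square $1$ is at most
\[ |S|^{(n-f_z)/2}\,T(S)^{f_z} \leq |N|^{1/2}k(S)^{f_z/2}. \]
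The permutations induced by $a,b,c$ generate a transitive group, so together they have at least $n-1$ transpositions. This says that $f_a+f_b+f_c \leq n+2$. Multiplying the three bounds and using Lemma \ref{half}, we obtain
\begin{equation} \label{basic}
\rho(L) \leq 2e\,k(S)^{(n+2)/2}\,|N|^{-1/2},
\end{equation}
where $e$ now denotes its largest value over all $(\bar{x},\bar{y})$.

Suppose that $n \geq 2$. The class number bounds of Section \ref{inverted} give
\[ k(S)^2 \cdot k(S)^{(n-2)/2} \ll |S|^{2/3+(n-2)/4} \leq |N|^{1/3}. \]
Hence $\rho(L) \ll |N|^{-1/6}\log|N|$, which suffices.

Now let $n=1$. The sporadic groups may be ignored, and for alternating groups (\ref{basic}) gives $\rho(L) \leq |S|^{-1/2+o(1)}$. For groups of Lie type, (\ref{basic}) gives the second assertion of the theorem. If $h=3$ then $r=2$ and $\frac{h-2}{2h+2}=\frac18$. If $h \geq 4$ then $\frac{h-2}{2h+2} \geq \frac15$, while $r \ll \log|S|$.

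It remains to consider $S=PSL(2,q)$ with $L$ not contained in $PGL(2,q)$. Then one of $a,b,c$ lies outside $PGL(2,q)$. The group $PGL(2,q)$ has $O(q^2)$ involutions. Any other involution of $\Aut(S)$ is conjugate under $PGL(2,q)$ to the field automorphism of order $2$ (\cite{GLS}, Proposition 4.9.1), so there are $O(q^{3/2})$ of these. There are therefore $O(q^{11/2})$ triples, and $\rho(L) \ll q^{-1/2} \ll |S|^{-1/6}$.
\end{proof}

\section{General Finite Groups} \label{arbitrary}

This section passes from the groups of Section \ref{monolithic} to arbitrary finite groups. The difficulty is that a reflexible hypermap can have chiral quotients, since the reflection may permute the chief factors.

Let $L,N,H$ be as before, and let $\pi:L \rightarrow H$ be the quotient map. For $j \geq 1$ put
\[ L_j=\{(g_1,\dots,g_j) \in L^j : \pi(g_1)=\cdots=\pi(g_j)\}. \]
If $\phi:X \rightarrow H$ is a surjection, let $\Omega(\phi)$ be the set of kernels of the surjections $\chi:X \rightarrow L$ with $\pi\chi=\phi$. The following lemma belongs to the theory of crown-based powers (\cite{DVL}; for $H=1$ it goes back to Hall \cite{Ha}). We include the short proof.

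\begin{lemma} \label{crown}
\begin{enumerate}
\item A normal subgroup of $L_j$ either contains $N^j$ or lies in the kernel of a coordinate projection. In particular, these kernels are the only normal subgroups of index $|L|$.
\item Let $\chi_1,\dots,\chi_j:X \rightarrow L$ be surjections lifting $\phi$, with distinct kernels. Then $(\chi_1,\dots,\chi_j)$ maps $X$ onto $L_j$.
\end{enumerate}
\end{lemma}

\begin{proof} The $i$th copy of $N$ is a minimal normal subgroup of $L_j$. A normal subgroup which does not contain it must centralize it, and so has trivial $i$th projection. This proves (1).

For (2) use induction on $j$, and let $E$ be the intersection of the first $j-1$ kernels. By (1) applied to $X/E \cong L_{j-1}$, we have $\chi_j(E) \neq 1$. As $\chi_j(E)$ is normal in $L$ and contained in $N$, it equals $N$. The result follows.
\end{proof}

Suppose that $X$ is free of rank $2$. Two surjections lifting $\phi$ have the same kernel exactly when they differ by an automorphism of $L$ which is trivial on $H$. By Lemma \ref{cent} there are $O(|N|\log|N|)$ such automorphisms. So Lemmas \ref{gaschutz} and \ref{half} show that $s=|\Omega(\phi)|$ does not depend on $\phi$, and that
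\begin{equation} \label{sbig}
s \gg |N|/\log|N|.
\end{equation}

We also require a lemma about permutations.

\begin{lemma} \label{subsets} Let $\iota$ be a permutation of an $s$-element set with $\iota^2=1$ and with $f$ fixed points. If $0<j<s$, the proportion of $j$-element subsets which are invariant under $\iota$ is at most $(4f+8)/s$.
\end{lemma}

\begin{proof} We may assume that $f \leq s/4$ and, taking complements, that $j \leq s/2$. The proportion of subsets consisting of fixed points is at most $f/s$. In any other invariant subset $U$, choose a point $u$ moved by $\iota$. There are at least $s-j-f \geq s/4$ moved points $v \notin U$. Replace $u$ by $v$. The new set has exactly two points whose images lie outside it, namely $\iota(u)$ and $v$. Hence it arises from at most two pairs $(U,v)$. So these subsets $U$ make up a proportion of at most $8/s$.
\end{proof}

We can now prove the main result on hypermaps.

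\begin{theorem} \label{general} Let $N$ be a nonabelian chief factor of a finite group $G$, and put $L=G/C_G(N)$. Suppose that $N \rtimes G$ is $2$-generated. Then
\[ \rho(G) \leq 4\rho(L)+O\left(\frac{\log|N|}{|N|}\right). \]
In particular, $\rho(G) \ll |N|^{-1/8}$ unless $L$ is $PSL(2,q)$ or $PGL(2,q)$.
\end{theorem}

\begin{proof} The group $L$ has a unique minimal normal subgroup, which we identify with $N$. Let $\theta:G \rightarrow H=L/N$ be the natural map and put $j=|\Omega(\theta)| \geq 1$. The fiber product $G \times_H L$ is isomorphic to $N \rtimes G$. It has surjections to $L$ over $H$ with $j+1$ different kernels: $j$ of them factor through $G$, and the projection to $L$ does not. As it is $2$-generated, $j+1 \leq s$.

Let $\Phi$ be the quotient of the free group of rank $2$ by the intersection of the kernels of all its homomorphisms to groups of order at most $|G|$. This intersection is fully invariant, and $\Phi$ is finite. Hence every generating pair of $\Phi$ is the image of the standard pair under an automorphism. By Lemma \ref{gaschutz}, {\it every automorphism of a quotient of $\Phi$ lifts to an automorphism of $\Phi$}. Let $\iota \in \Aut(\Phi)$ invert the standard generators. Generating pairs of $G$ correspond to surjections $\psi:\Phi \rightarrow G$, and the pair is reflexible exactly when $\iota$ preserves $\ker\psi$. The same applies to $L$.

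Choose $\psi$ uniformly at random. By Lemma \ref{gaschutz}, $\phi=\theta\psi$ is a uniformly random surjection $\Phi \rightarrow H$. We condition on $\phi$. Put $\Omega=\Omega(\phi)$, a set of size $s$, and let
\[ U(\psi)=\{R \in \Omega : \ker\psi \leq R\}, \qquad U'(\psi)=\{R \in \iota\Omega : \ker\psi \leq R\}. \]
Then $|U(\psi)|=j$, and if $\psi$ is reflexible then $U(\psi)=\iota U'(\psi)$.

The sets $\Omega$ and $\iota\Omega=\Omega(\phi\iota)$ are equal or disjoint. Indeed, if a lift of $\phi$ and a lift of $\phi\iota$ have the same kernel, they differ by an automorphism of $L$. Composing with this automorphism takes all lifts of $\phi$ to lifts of $\phi\iota$ without changing kernels.

Let $E$ be the intersection of the members of $\Omega$. Lemma \ref{crown} identifies $\Phi/E$ with $L_s$. Permuting coordinates gives automorphisms of $\Phi/E$ which are trivial modulo $N^s$ and which induce every permutation of $\Omega$.

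Suppose first that $\iota\Omega=\Omega$. If $\beta \in \Aut(\Phi)$ lifts a permutation of the coordinates, then $\phi\beta=\phi$, so $\psi\beta$ has the same conditional distribution as $\psi$. Therefore $U(\psi)$ is uniformly distributed among the $j$-element subsets of $\Omega$. Let $f(\phi)$ be the number of members of $\Omega$ fixed by $\iota$. By Lemma \ref{subsets}, the conditional probability that $\psi$ is reflexible is at most $(4f(\phi)+8)/s$.

Suppose next that $\Omega$ and $\iota\Omega$ are disjoint, and put $E'=\iota(E)$. By Lemma \ref{crown}(1), the only normal subgroups of index $|L|$ containing $E'$ are the members of $\iota\Omega$. So no member of $\Omega$ contains $E'$, and the same lemma shows that $EE'/E$ contains $N^s$. Thus a permutation of the coordinates of $\Phi/E$ induces the identity on $\Phi/EE'$. Together with the identity of $\Phi/E'$, it defines an automorphism of
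\[ \Phi/(E \cap E') \cong \Phi/E \times_{\Phi/EE'} \Phi/E'. \]
A lift $\beta \in \Aut(\Phi)$ satisfies $\phi\beta=\phi$, fixes every member of $\iota\Omega$, and permutes $\Omega$ in the chosen way. Hence $U(\psi)$ is uniformly distributed even after conditioning on $U'(\psi)$. The conditional probability that $\psi$ is reflexible is then at most $\binom{s}{j}^{-1} \leq 1/s$.

In both cases the conditional probability is at most $(4f(\phi)+8)/s$. The average of $f(\phi)/s$ over $\phi$ is $\rho(L)$. The theorem now follows from (\ref{sbig}) and Theorem \ref{mono}.
\end{proof}

\begin{cor} \label{loglarge} There is an absolute constant $C$ with the following property. Let $G$ be a $2$-generated finite group with a nonabelian chief factor $N$ of order at least $C\log|G|$. Then $\rho(G) \ll |N|^{-1/8}$, unless $G/C_G(N)$ is $PSL(2,q)$ or $PGL(2,q)$.
\end{cor}

\begin{proof} For $2$-generated $G$, the hypothesis on $N \rtimes G$ was used only to show that $j<s$. By Lemma \ref{crown}, $|N|^j \leq |G|$. So $j \leq |N|/(C\log|N|)$, and (\ref{sbig}) gives $j<s$ if $C$ is large enough.
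\end{proof}

\section{Maps on Simple Groups} \label{mapsection}

We turn to maps. The total number of maps is controlled by results of Liebeck and Shalev.

\begin{lemma} \label{LS} (\cite{LS1}, \cite{LS2}) One has $i(S) \gg |S|^{1/2}$. The probability that a random element and a random involution generate $S$ tends to $1$ as $|S| \rightarrow \infty$.
\end{lemma}

Let $\Sigma$ be the number of pairs $(\alpha,y)$, where $\alpha \in \Aut(S)$ satisfies $\alpha^2=1$ and $y$ is an involution of $S$ fixed by $\alpha$. Each such $\alpha$ inverts at most $T(S)$ elements $x$. Therefore
\begin{equation} \label{mapbound}
\rho_2(S) \ll \frac{T(S)\,\Sigma}{|S|\,i(S)}.
\end{equation}

We estimate $\Sigma$ first in bounded rank. Let $\Aut(\bG)$ be the group of automorphisms of $\bG$ as an algebraic group, and let $\bI$ be the variety of solutions of $\alpha^2=1$ in $\Aut(\bG)$. Let $\cB$ be the variety of Borel subgroups of $\bG$. The group $\bG$ acts on both by conjugation, and we write $\bI_y$ and $\cB_y$ for the fixed points of $y \in \bG$.

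\begin{lemma} \label{alg}
\begin{enumerate}
\item (\cite{Spr}, \cite{Co}, \cite{Kn}) The group $\bG$ has finitely many orbits on $\bI \times \cB$.
\item (\cite{Spa}; \cite{Hu}, Chapter 6) For every $y \in \bG$, $\dim \cB_y=(\dim C_{\bG}(y)-r)/2$.
\item (\cite{LP}, Sections 3 and 4) Let $X \subseteq \bG$ be defined by equations of degree at most $D$ in the matrix entries of the adjoint representation. Then $|X \cap \bG^F| \ll q^{\dim X}$, with a constant depending only on $r$ and $D$.
\end{enumerate}
\end{lemma}

To be precise about (1), $\bI$ is a finite union of $\bG$-classes. The fixed subgroup of an involution is spherical, by Springer \cite{Spr} in odd characteristic and by Costantini \cite{Co} in characteristic $2$. A spherical subgroup has finitely many orbits on $\cB$ in any characteristic \cite{Kn}.

\begin{lemma} \label{dim} For every $y \in \bG$, $\dim \bI_y \leq (\dim C_{\bG}(y)+r)/2$.
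\end{lemma}

\begin{proof} Let $Z$ be the variety of pairs $(g,w)$, where $g \in \bG$ fixes $w \in \bI \times \cB$. The part of $Z$ lying over one orbit of $w$ has dimension $d$. So $\dim Z=d$ by Lemma \ref{alg}(1). The part of $Z$ on which $g$ is conjugate to $y$ has dimension
\[ d-\dim C_{\bG}(y)+\dim \bI_y+\dim \cB_y. \]
Now apply Lemma \ref{alg}(2).
\end{proof}

\begin{prop} \label{bounded} Let $S$ be of Lie type. With constants depending only on $r$,
\[ \rho_2(S) \ll \frac{q^r}{i(S)^{1/2}} \ll |S|^{-\frac{h-3}{4h+4}}. \]
\end{prop}

\begin{proof} All constants in this proof may depend on $r$, and we may assume that $q$ is large. Let $A_0$ be the group of elements of $\Aut(\bG)$ which commute with $F$. Restriction embeds $A_0$ in $\Aut(S)$.

We first count the pairs $(\alpha,y)$ with $\alpha \in A_0$. The group $A_0$ is a union of at most six cosets $\bG^F\sigma$. The conditions $(g\sigma)^2=1$ and $g\sigma y=yg\sigma$ have degree at most $2$ in $g$. So Lemmas \ref{alg}(3) and \ref{dim} give
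\[ |A_0 \cap \bI_y| \ll q^{(\dim C_{\bG}(y)+r)/2} \ll q^{r/2}|C_S(y)|^{1/2}. \]
The last step uses that a connected $F$-stable subgroup of dimension $m$ has at least $(q-1)^m$ fixed points. Since $S$ has boundedly many classes of involutions, $\sum_y |C_S(y)| \ll |S|$, the sum being over involutions. By the Cauchy-Schwarz inequality, the number of these pairs is $O(q^{r/2}(i(S)|S|)^{1/2})$.

An involution $\alpha \in \Aut(S)$ outside $A_0$ is a field or graph-field automorphism. By \cite{GLS}, Proposition 4.9.1, there are $O(q^{d/2})$ of them, and $C_S(\alpha)$ embeds in a group $\bG^{F'}$, where $F'$ has parameter $q^{1/2}$. By Lemmas \ref{FS} and \ref{classes}, this group has $O(q^{(d+r)/4})$ involutions. So these $\alpha$ contribute $O(q^{(3d+r)/4})$ pairs. As $i(S)|S| \gg q^{3d/2}$, we conclude that
\[ \Sigma \ll q^{r/2}(i(S)|S|)^{1/2}. \]

Substituting this and $T(S) \ll q^{r/2}|S|^{1/2}$ in (\ref{mapbound}) gives the first inequality. The second follows from $i(S) \gg |S|^{1/2}$ and $d=r(h+1)$.
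\end{proof}

In large rank a cruder argument is enough.

\begin{prop} \label{large} Let $S$ be alternating of degree $n$, or classical with natural module of dimension $n$. Then $\rho_2(S) \leq |S|^{-1/10+o(1)}$ as $n \rightarrow \infty$, uniformly in $q$.
\end{prop}

\begin{proof} Let $y$ be an involution and $C=C_S(y)$. The automorphisms $\alpha$ which fix $y$ and satisfy $\alpha^2=1$ lie in at most $e(S)$ cosets of $C$. By Lemma \ref{FS}, the class of $y$ contributes to $\Sigma$ at most
\[ \frac{|S|}{|C|}\,e(S)\,T(C) \leq e(S)\,|S| \left(\frac{k(C)}{|C|}\right)^{1/2}. \]
There are at most $k(S)$ classes, and $T(S)/i(S) \ll k(S)^{1/2}$. Both $e(S)$ and $k(S)$ are $|S|^{o(1)}$. So by (\ref{mapbound}) it suffices to show that $k(C)/|C| \leq |S|^{-1/5+o(1)}$.

By Gallagher \cite{Gal}, $k(C)/|C|$ is at most the product of the ratios $k(J)/|J|$ over the composition factors $J$ of $C$. We use the following factors, omitting any which are too small to be simple.

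If $S$ is alternating and $y$ has $l$ transpositions, take $A_l$ and $A_{n-2l}$. The product of their orders is at least $|S|^{1/2-o(1)}$.

If $q$ is odd, take the one or two classical factors listed in \cite{GLS}, Table 4.5.1. The product of their orders is again at least $|S|^{1/2-o(1)}$.

If $q$ is even and $y$ has $l$ Jordan blocks of size $2$, then by \cite{AS}, Sections 4--8, there are classical factors of dimensions $l-O(1)$ and $n-2l-O(1)$. They are linear or unitary if $S$ is, and symplectic or orthogonal otherwise. Since $l^2+(n-2l)^2 \geq n^2/5$, the product of their orders is at least $|S|^{1/5-o(1)}$.

Each of these factors has $|S|^{o(1)}$ conjugacy classes, which completes the proof.
\end{proof}

Combining the two propositions gives the main result on maps.

\begin{theorem} \label{maps} If $S$ is a nonabelian finite simple group other than $PSL(2,q)$, $PSL(3,q)$ and $PSU(3,q)$, then $\rho_2(S) \ll |S|^{-1/15}$.
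\end{theorem}

\begin{proof} By Proposition \ref{large} we may assume that $S$ is of Lie type and of bounded rank. By hypothesis $h \geq 4$. If $h \geq 5$, Proposition \ref{bounded} gives $\rho_2(S) \ll |S|^{-1/12}$.

If $h=4$, then $\bG$ has type $A_3$ or $B_2$. The groups $PSL(4,q)$ and $PSU(4,q)$ contain involutions whose class in $\bG$ has dimension $8$, so $i(S) \gg q^8$. The groups $PSp(4,q)$ and the Suzuki groups contain involutions whose class has dimension $6$, so $i(S) \gg q^6$. In each case the first inequality of Proposition \ref{bounded} gives $\rho_2(S) \ll 1/q$, and $d \leq 15$.
\end{proof}

\section{Hypermaps of a Given Type} \label{typesection}

In this section we fix a hyperbolic type $(m_1,m_2,m_3)$, which means that
\[ \mu=1-\frac{1}{m_1}-\frac{1}{m_2}-\frac{1}{m_3}>0. \]
Maps are the case $m_2=2$. Pairs of this type are a vanishing proportion of the pairs considered above, so a separate argument is needed.

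\begin{lemma} \label{fuchs} (\cite{LS3}, Theorem 1.9 and Section 3) For $i=1,2,3$, let $C_i$ be a conjugacy class of even permutations in $S_n$ with boundedly many fixed points and with all other cycles of length $m_i$. As $n \rightarrow \infty$, there are $(n!)^{1+\mu+o(1)}$ triples in $C_1 \times C_2 \times C_3$ with product $1$, and the proportion of them which generate $A_n$ tends to $1$.
\end{lemma}

The next lemma bounds the number of transitive actions of the triangle reflection group. Its proof adapts the tree-cotree decomposition of a graph on a surface (see \cite{E}).

\begin{lemma} \label{encode} Up to conjugacy in $S_n$, there are at most $512^n n^{\mu n/2+2}$ triples $(a,b,c)$ which generate a transitive subgroup of $S_n$ and satisfy
\[ a^2=b^2=c^2=(ab)^{m_1}=(bc)^{m_2}=(ac)^{m_3}=1. \]
\end{lemma}

\begin{proof} Form a graph on $\{1,\dots,n\}$ with an edge of color $a$, $b$ or $c$ for each transposition of $a$, $b$ or $c$. It is connected. Let $f_a,f_b,f_c$ be the numbers of fixed points and let $f$ be their sum. The graph has $E=(3n-f)/2$ edges.

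Each component of the subgraph formed by two colors is a path (possibly a single vertex) or an alternating cycle (possibly of length $2$). Call these cycles {\it faces}. The permutation $ab$ acts as one $j$-cycle on an $\{a,b\}$-path with $j$ vertices, and as two $j$-cycles on an $\{a,b\}$-face with $2j$ vertices. In both cases $j \leq m_1$. There are $(f_a+f_b)/2$ such paths, so there are at least $n/(2m_1)-(f_a+f_b)/4$ such faces. Adding over the three pairs of colors, the total number $P$ of faces is at least $(1-\mu)n/2-f/2$. Hence
\begin{equation} \label{euler}
E-n-P \leq \mu n/2.
\end{equation}

Choose a spanning tree. Let $\cF$ consist of all faces but one, or be empty if there are no faces. While $\cF$ is nonempty we proceed as follows. Every edge lies in at most two faces. Let $Z$ be the set of edges lying in exactly one member of $\cF$. If $Z$ were empty, then at any vertex on a member of $\cF$ all three two-colored components would belong to $\cF$. By connectedness $\cF$ would contain every face, which it does not. So $Z$ is a nonzero sum of cycles modulo $2$, and it contains an edge outside the tree. Mark this edge, assign it to the member of $\cF$ containing it, and remove that face from $\cF$.

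This process marks at least $P-1$ distinct edges. No face is assigned more than one edge, and a face which is assigned an edge contains no edge marked earlier. By (\ref{euler}), at most $\mu n/2+2$ edges are neither marked nor in the tree.

Now record three pieces of data. The first is the colored tree with a chosen root. It can be given by listing, in breadth first order, the colors leading from each vertex to its children. There are at most $8^n$ possibilities, and the list numbers the vertices.

The second is the status of each {\it slot}, that is, each pair of a vertex and a color not used there by the tree. A slot is a fixed point, an end of an unmarked edge, or an end of a marked edge. In the last case we also record the second color of the face to which the edge is assigned. This gives at most $4^{3n}$ possibilities.

The third is the pairing of the slots which are ends of unmarked edges. There are at most $n^{\mu n/2+2}$ possibilities.

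It remains to see that these data determine the marked edges. Suppose that the part of the graph known so far has a maximal two-colored path whose two end slots are both recorded as marked and assigned to a face with these two colors. The path lies in a single face, and only one edge is assigned to that face. So the two slots must be joined. Such a path exists as long as a marked edge is missing: take the missing edge which was marked last, and the rest of its face is already known. Thus the whole graph can be recovered.
\end{proof}

\begin{theorem} \label{type} Among the orientably regular hypermaps of type $(m_1,m_2,m_3)$ on $A_n$, the proportion which are reflexible is at most $(n!)^{-\mu/2+o(1)}$ as $n \rightarrow \infty$.
\end{theorem}

\begin{proof} For large $n$ we have $\Aut(A_n)=S_n$, and there are classes $C_i$ as in Lemma \ref{fuchs} with fewer than $2m_i$ fixed points. So there are at least $(n!)^{\mu-o(1)}$ hypermaps of the given type. By Lemma \ref{triple}, each reflexible one is obtained from a conjugacy class of triples as in Lemma \ref{encode}. There are at most $(n!)^{\mu/2+o(1)}$ such classes.
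\end{proof}

For instance, taking the type $(3,2,7)$, the proportion of reflexible Hurwitz maps on $A_n$ is at most $(n!)^{-1/84+o(1)}$.

\section{Some Examples} \label{examples}

The examples of this section show that Theorems \ref{general} and \ref{maps} are sharp. Here $g'$ denotes the transpose of a matrix $g$.

\medskip
\noindent {\bf Example 1 } The exponents $1/8$ and $1/15$ cannot be increased. Let $q$ be a large odd power of $2$, let $n$ be $3$ or $4$, and let $S=SL(n,q)$, which is simple. Let $x$ generate a Singer subgroup $D$ of $S$, of order $t=(q^n-1)/(q-1)$. There are $|S|^{1-o(1)}$ such elements. By \cite{Be}, the only maximal subgroup $M$ containing $x$ is the normalizer of the subfield of $F_q[x]$ which has prime degree over $F_q$.

The solutions $B$ of $xB=Bx'$ form a space of dimension $n$, and they are all symmetric \cite{TZ}. The nonzero ones are invertible, since $x$ is irreducible. They give $t$ distinct automorphisms
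\[ \alpha_B:g \mapsto B(g')^{-1}B^{-1}, \]
which invert $x$ and form a coset of $D$. Note that $\alpha_B$ inverts $y$ exactly when $yB$ is symmetric. If $y \notin M$, at most one $\alpha_B$ inverts $y$, by Lemma \ref{triple}.

Let $n=3$. There are $q^2(q^3-1)$ symmetric matrices with the same determinant as $B$, while $|M|=3t$. So each $x$ lies in $\gg q^7$ reflexible generating pairs, and
\[ \rho(SL(3,q)) \geq q^{-1-o(1)}=|S|^{-1/8-o(1)}. \]

Let $n=4$. The form $B^{-1}$ has at least $q+1$ totally isotropic $2$-spaces. Let the columns of $W$ be a basis of one of them, and let $C$ be an invertible symmetric $2 \times 2$ matrix. Then $y=1+WCW'B^{-1}$ is an involution, and $yB$ is symmetric. This gives $\gg q^7$ pairs $(\alpha_B,y)$.

Few of these have $y \in M$. Indeed, $M=(SL(2,q^2) \times C_{q+1}).2$ has $O(q^5)$ involutions by Lemma \ref{FS}. An involution $y$ is fixed by at most $|C_D(y)|$ of the $\alpha_B$, and $|C_D(y)| \leq q+1$ because $C_D(y)$ lies in the quadratic subfield of $F_q[x]$. So only $O(q^6)$ pairs have $y \in M$. As $i(S) \ll q^8$, it follows that
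\[ \rho_2(SL(4,q)) \geq q^{-1-o(1)}=|S|^{-1/15-o(1)}. \]

\medskip
\noindent {\bf Example 2 } The groups excluded in Theorem \ref{general} satisfy $\rho=1$, by a well-known argument. Suppose that the images of $x,y \in GL(2,q)$ generate $PSL(2,q)$ or $PGL(2,q)$, with $q \geq 4$. Then $x$ and $y$ have no common eigenvector over the algebraic closure, so $z=xy-yx$ is invertible. The matrices $z$, $zx$ and $zy$ have trace $0$, so their squares are scalars. Hence $z$ inverts $x$ and $y$ in $PGL(2,q)$.

\medskip
\noindent {\bf Example 3 } The hypothesis on $N \rtimes G$ cannot be dropped. Let $s$ be the number of hypermaps on a simple group $S$. By Lemma \ref{crown}, the hypermaps on $S^j$ correspond to the $j$-element sets of hypermaps on $S$. Thus $S^s$ carries a single hypermap, which must be its own mirror image. On the other hand, if $S$ is not $PSL(2,q)$, then Theorem \ref{general} gives $\rho(S^j) \ll |S|^{-1/8}$ for every $j$ with $1 \leq j<s$.

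\begin{thebibliography}{CHNS}

\bibitem[AS]{AS} Aschbacher, M. and Seitz, G., Involutions in Chevalley groups over fields of even order, {\it Nagoya Math. J.} {\bf 63} (1976), 1-91.

\bibitem[Be]{Be} Bereczky, \'A., Maximal overgroups of Singer elements in classical groups, {\it J. Algebra} {\bf 234} (2000), 187-206.

\bibitem[BJNS]{BJNS} Breda d'Azevedo, A., Jones, G., Nedela, R. and \v{S}koviera, M., Chirality groups of maps and hypermaps, {\it J. Algebraic Combin.} {\bf 29} (2009), 337-355.

\bibitem[CT]{CT} Chen, J. and Tang, Y. X., Proportion of chiral maps with automorphism group $\mathcal{S}_n$ and $\mathcal{A}_n$, arXiv:2603.08129.

\bibitem[CHNS]{CHNS} Conder, M., Huc\'{\i}kov\'a, V., Nedela, R. and \v{S}ir\'a\v{n}, J., Chiral maps of any given hyperbolic type, {\it Bull. London Math. Soc.} {\bf 48} (2016), 38-52.

\bibitem[Co]{Co} Costantini, M., A classification of unipotent spherical conjugacy classes in bad characteristic, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 1997-2019.

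\bibitem[DVL]{DVL} Dalla Volta, F. and Lucchini, A., Finite groups that need more generators than any proper quotient, {\it J. Austral. Math. Soc. Ser. A} {\bf 64} (1998), 82-91.

\bibitem[DL]{DL} Detomi, E. and Lucchini, A., Probabilistic generation of finite groups with a unique minimal normal subgroup, {\it J. London Math. Soc.} {\bf 87} (2013), 689-706.

\bibitem[E]{E} Eppstein, D., Dynamic generators of topologically embedded graphs, in {\it Proc. 14th ACM-SIAM Symposium on Discrete Algorithms} (2003), 599-608.

\bibitem[FG]{FG} Fulman, J. and Guralnick, R., Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 3023-3070.

\bibitem[Gal]{Gal} Gallagher, P. X., The number of conjugacy classes in a finite group, {\it Math. Z.} {\bf 118} (1970), 175-179.

\bibitem[Gas]{Gas} Gasch\"utz, W., Zu einem von B. H. und H. Neumann gestellten Problem, {\it Math. Nachr.} {\bf 14} (1955), 249-252.

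\bibitem[GLS]{GLS} Gorenstein, D., Lyons, R. and Solomon, R., The classification of the finite simple groups, Number 3, Amer. Math. Soc., Providence, 1998.

\bibitem[GR]{GR} Guralnick, R. and Robinson, G., On the commuting probability in finite groups, {\it J. Algebra} {\bf 300} (2006), 509-528.

\bibitem[Ha]{Ha} Hall, P., The Eulerian functions of a group, {\it Quart. J. Math.} {\bf 7} (1936), 134-151.

\bibitem[Hu]{Hu} Humphreys, J., Conjugacy classes in semisimple algebraic groups, Amer. Math. Soc., Providence, 1995.

\bibitem[J]{J} Jones, G., Finite simple automorphism groups of edge-transitive maps, arXiv:2107.05137.

\bibitem[KM]{KM} Kawanaka, N. and Matsuyama, H., A twisted version of the Frobenius-Schur indicator and multiplicity-free permutation representations, {\it Hokkaido Math. J.} {\bf 19} (1990), 495-508.

\bibitem[Kn]{Kn} Knop, F., On the set of orbits for a Borel subgroup, {\it Comment. Math. Helv.} {\bf 70} (1995), 285-309.

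\bibitem[LP]{LP} Larsen, M. and Pink, R., Finite subgroups of algebraic groups, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 1105-1158.

\bibitem[LL]{LL} Leemans, D. and Liebeck, M., Chiral polyhedra and finite simple groups, {\it Bull. London Math. Soc.} {\bf 49} (2017), 581-592.

\bibitem[LS1]{LS1} Liebeck, M. and Shalev, A., Classical groups, probabilistic methods, and the $(2,3)$-generation problem, {\it Ann. of Math.} {\bf 144} (1996), 77-125.

\bibitem[LS2]{LS2} Liebeck, M. and Shalev, A., Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky, {\it J. Algebra} {\bf 184} (1996), 31-57.

\bibitem[LS3]{LS3} Liebeck, M. and Shalev, A., Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, {\it J. Algebra} {\bf 276} (2004), 552-601.

\bibitem[LuS]{LuS} Lucchini, A. and Spiga, P., Hypermaps over non-abelian simple groups and strongly symmetric generating sets, {\it Electron. J. Combin.} {\bf 30} (2023).

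\bibitem[R]{R} Reade, O., Chiral maps of given hyperbolic type on $A_k$, arXiv:2402.17055.

\bibitem[Si]{Si} Singerman, D., Symmetries of Riemann surfaces with large automorphism group, {\it Math. Ann.} {\bf 210} (1974), 17-32.

\bibitem[Spa]{Spa} Spaltenstein, N., Classes unipotentes et sous-groupes de Borel, Lecture Notes in Math. 946, Springer-Verlag, 1982.

\bibitem[Spr]{Spr} Springer, T. A., Some results on algebraic groups with involutions, in {\it Algebraic groups and related topics}, Adv. Stud. Pure Math. 6 (1985), 525-543.

\bibitem[TZ]{TZ} Taussky, O. and Zassenhaus, H., On the similarity transformation between a matrix and its transpose, {\it Pacific J. Math.} {\bf 9} (1959), 893-896.

\end{thebibliography}
\end{document}
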